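\documentclass{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E\,}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Var}{\operatorname{Var}}

\title[Local Limit Theorem with Effective Rate: a Short Proof]
{A Short Proof of the Giuliano--Weber Local Limit Theorem with Effective Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 60F05; Secondary: 60G50, 60E15}
\keywords{Lattice random variables, Bernoulli part, local limit theorem,
explicit constants, Wallis integral}

\begin{document}

\begin{abstract}
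We give a short, self-contained proof of the approximate local limit theorem of
Giuliano and Weber for sums of independent, square integrable, lattice valued
random variables. The original proof depends on a local limit theorem with
asymptotic expansion. Ours uses instead the inequality $\cos t\le e^{-t^2/2}$,
$|t|\le \pi/2$, and replaces the moment computations by the additivity of
variances. The resulting bounds are sharper, and their constants are $1$ and $2$.
\end{abstract}

\maketitle

\section{Introduction and Main Result.}

A lattice random variable which charges two neighbouring points contains a fair
coin toss. In a sum of independent variables these tosses smooth the law, so
that an integral limit theorem can be turned into a local one. This idea, the
extraction of the Bernoulli part, is due to McDonald \cite{M} (see also Davis
and McDonald \cite{DM}) and has a forerunner in Kolmogorov \cite{K}. Giuliano
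and Weber \cite{GW} drew from it a two-sided estimate of point probabilities,
valid for every $n$ under second moments only. Quantitative local theorems of
other forms are given by R\"ollin and Ross \cite{RR} and by Siripraparat and
Neammanee \cite{SN}, and the subject is surveyed by Szewczak and Weber
\cite{SW}. Our purpose is to simplify the proof of the Giuliano--Weber estimate.

Let $X_1,\dots,X_n$ be independent and square integrable, with values in
$\mathcal L(v_0,D)=\{v_k=v_0+Dk,\ k\in\Z\}$, where $D>0$, and let
$S_n=X_1+\dots+X_n$. Suppose given numbers $\vartheta_j$ such that
\[
0<\vartheta_j\le \vartheta_{X_j}:=\sum_{k\in\Z}\P\{X_j=v_k\}\wedge\P\{X_j=v_{k+1}\}.
\]
By the construction in Section \ref{part}, we may assume that
\begin{equation}\label{dec}
X_j=V_j+D\e_jL_j,\qquad j=1,\dots,n.
\end{equation}
Here the pairs $(V_j,\e_j)$ and the variables $L_j$ are all independent,
$V_j\in\mathcal L(v_0,D)$, and $\e_j,L_j\in\{0,1\}$ have respective means
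$\vartheta_j$ and $1/2$. Put
\[
B_n=\sum_{j=1}^n\e_j,\qquad \Theta_n=\E B_n=\sum_{j=1}^n\vartheta_j,\qquad
S_n'=\sum_{j=1}^nV_j+\frac D2B_n .
\]
With $g$ a standard normal variable, the remainder is measured by
\[
H_n=\sup_{x\in\R}\Big|\P\Big\{\frac{S_n'-\E S_n'}{\sqrt{\Var(S_n')}}<x\Big\}-\P\{g<x\}\Big|,
\qquad \rho_n(h)=\P\big\{|B_n-\Theta_n|>h\Theta_n\big\},
\]
and the comparison terms are
\[
\Gamma_u(\kappa)=\frac{D}{\sqrt{2\pi\Var(S_n)}}
\exp\Big\{-\frac{(\kappa-\E S_n)^2}{2(1+u)\Var(S_n)}\Big\},\qquad -1<u<1 .
\]
The main theorem of \cite{GW} (Theorem 1.7) asserts that, for $0<h<1$ and
$\kappa\in\mathcal L(nv_0,D)$,
\begin{equation}\label{GW}
\begin{aligned}
\P\{S_n=\kappa\}&\le\frac{1+h}{1-h}\,\Gamma_h(\kappa)
+\frac{C_1}{\sqrt{(1-h)\Theta_n}}\Big(H_n+\frac1{(1-h)\Theta_n}\Big)+\rho_n(h),\\
\P\{S_n=\kappa\}&\ge\frac{1-h}{1+h}\,\Gamma_{-h}(\kappa)
-\frac{C_1}{\sqrt{(1-h)\Theta_n}}\Big(H_n+\frac1{(1-h)\Theta_n}+2\rho_n(h)\Big)-\rho_n(h).
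\end{aligned}
\end{equation}
The constant is $C_1=\max(4,C_0)$, where $C_0$ is the unspecified constant of a
binomial estimate. Both in \cite{GW} and in \cite{SW}, that estimate is taken
from the local limit theorem with asymptotic expansion
\cite[Chapter 7, Theorem 13]{P}.

We prove the following result. Since $C_1\ge4$, it implies \eqref{GW} term by term.

\begin{theorem}\label{main}
Let $0<h<1$ and $\kappa\in\mathcal L(nv_0,D)$. Then
\begin{align*}
\P\{S_n=\kappa\}&\le\sqrt{\frac{1+h}{1-h}}\ \Gamma_h(\kappa)
+\frac{1}{\sqrt{(1-h)\Theta_n}}\Big(2H_n+\frac1{(1-h)\Theta_n}\Big)+\rho_n(h),\\
\P\{S_n=\kappa\}&\ge\sqrt{\frac{1-h}{1+h}}\ \Gamma_{-h}(\kappa)
-\frac{1}{\sqrt{(1-h)\Theta_n}}\Big(2H_n+\frac1{(1-h)\Theta_n}+\rho_n(h)\Big).
\end{align*}
\end{theorem}

The proof has a by-product in which $h$ does not appear.

\begin{corollary}\label{cor}
For all $\kappa\in\mathcal L(nv_0,D)$,
\[
\big|\P\{S_n=\kappa\}-\Gamma_0(\kappa)\big|\le\frac{2H_n}{\sqrt{\Theta_n}}+\frac8{\Theta_n}.
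\]
\end{corollary}

When $\Var(S_n)=\mathcal O(D^2\Theta_n)$, this removes from
\cite[Corollary 1.8]{GW} both the factor $\sqrt{\log\Theta_n}$ and the
restriction on $\kappa$.

\begin{remark}[Comparison with the original proof]
We owe to \cite{GW} the plan of conditioning on the pairs $(V_j,\e_j)$ and
bounding $B_n$ by $(1\pm h)\Theta_n$, as well as the use of level sets to bring
in $H_n$. Three parts of that proof are no longer needed.

(i) \emph{The asymptotic expansion.} The error in the normal approximation of
the symmetric binomial law is the Fourier integral of a \emph{nonnegative}
function. So it is bounded, at all points at once, by a Gauss integral minus a
Wallis integral (Lemma \ref{coin}). This gives $C_0=1$ without Stirling's
formula, Taylor expansion or splitting into central and tail ranges. The
ingredients are classical: see Doyle \cite{Do} for powers of the cosine in
de Moivre's theorem, while the comparison of the two integrals comes from a
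textbook evaluation of $\int e^{-u^2}\dd u$.

(ii) \emph{The second moment computations.} The expansions of $\E B_n^2$,
$\E S_n^2$ and $\E(S_n')^2$ in \cite[Lemma 3.1]{GW} give way to one
orthogonality relation, \eqref{var}.

(iii) \emph{The algebra of the exponential moments.} In \cite{GW}, $S_n'$ is
standardized, and auxiliary exponential moments are evaluated and then converted
back to the scale of $S_n$. We work with normal densities throughout, so that
variances simply add.
\end{remark}

The proof of Theorem \ref{main} occupies Sections \ref{prelim} and \ref{proof}.
It uses no result from the works cited.

\section{Preliminaries.}\label{prelim}

\subsection{The Bernoulli part}\label{part}
We recall the construction of \cite{DM,GW}. Fix $j$ and write
$f(k)=\P\{X_j=v_k\}$. Choose any $\tau_k\ge0$ with $\sum_k\tau_k=\vartheta_j$
and $\tau_{k-1}+\tau_k\le2f(k)$, for instance
$\tau_k=(\vartheta_j/\vartheta_{X_j})\,(f(k)\wedge f(k+1))$. Give $(V_j,\e_j)$
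the law
\[
\P\{V_j=v_k,\ \e_j=1\}=\tau_k,\qquad
\P\{V_j=v_k,\ \e_j=0\}=f(k)-\tfrac12(\tau_{k-1}+\tau_k).
\]
If $L_j$ is an independent fair coin, then
$\P\{V_j+D\e_jL_j=v_k,\ \e_j=1\}=\frac12(\tau_{k-1}+\tau_k)$, so that
$V_j+D\e_jL_j$ has the law of $X_j$. Doing this independently for each $j$
yields \eqref{dec}.

Note that $\vartheta_{X_j}<1$, since $f$ cannot be nondecreasing. Thus $\e_j$ is
not constant, and neither is $V_j+D\e_j/2$, which determines it. Hence
$\Var(S_n')>0$ and $H_n$ is well defined.

\subsection{Fair coins}
Let $R_N$ be a sum of $N$ independent symmetric signs $\pm1$, with $R_0=0$, and
let $p_N(x)=\P\{R_N=x\}$. For $v>0$, let $\gamma_v$ be twice the centered normal
density of variance $v$:
\begin{equation}\label{gauss}
\gamma_v(x)=\sqrt{\frac2{\pi v}}\,e^{-x^2/(2v)}
=\frac1\pi\int_\R e^{-itx}e^{-vt^2/2}\dd t .
\end{equation}
In particular $0\le\gamma_v\le v^{-1/2}$.

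\begin{lemma}\label{coin}
If $N\ge1$ and $x\in N+2\Z$, then $|p_N(x)-\gamma_N(x)|\le N^{-3/2}$.
\end{lemma}

\begin{proof}
As $R_N-x$ is an even integer,
\[
p_N(x)=\frac1\pi\int_{-\pi/2}^{\pi/2}\E e^{it(R_N-x)}\dd t
=\frac1\pi\int_{-\pi/2}^{\pi/2}e^{-itx}\cos^Nt\dd t .
\]
Integrating $\tan t\ge t$ from $0$ gives $\cos t\le e^{-t^2/2}$ for $|t|<\pi/2$.
So $e^{-Nt^2/2}-\mathbf 1_{\{|t|<\pi/2\}}\cos^Nt$ is nonnegative on $\R$, and by
\eqref{gauss},
\[
|\gamma_N(x)-p_N(x)|\le\gamma_N(0)-\frac1\pi\int_{-\pi/2}^{\pi/2}\cos^Nt\dd t .
\]
The substitution $u=\tan t$ and the inequality $1+u^2\le e^{u^2}$ show that
\[
\frac1\pi\int_{-\pi/2}^{\pi/2}\cos^Nt\dd t
=\frac1\pi\int_\R(1+u^2)^{-(N+2)/2}\dd u\ \ge\ \gamma_{N+2}(0).
\]
Finally $\gamma_N(0)-\gamma_{N+2}(0)\le N^{-1/2}-(N+2)^{-1/2}\le N^{-3/2}$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

The statement is invariant under a change of scale, so we take $D=2$. We drop
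the index $n$ and write
\[
m=\E S,\quad \sigma^2=\Var(S),\quad s^2=\Var(S'),\quad
a=(1-h)\Theta,\quad b=(1+h)\Theta,\quad \rho=\rho(h).
\]

\medskip\noindent\emph{Step 1.} (\emph{Conditioning})
We have $S-S'=\sum_j\e_j(2L_j-1)$. Given the pairs $(V_j,\e_j)$, this is a sum
of $B$ independent signs, with mean $0$ and variance $B$. It is therefore
centered and orthogonal to $S'$, and
\begin{equation}\label{var}
\P\{S=\kappa\}=\E p_B(\kappa-S'),\qquad \E S'=m,\qquad \sigma^2=s^2+\Theta .
\end{equation}
Moreover $\kappa-S'\in B+2\Z$, because $\kappa-\sum_jV_j$ is an even integer.

\medskip\noindent\emph{Step 2.} (\emph{Normal approximation})
For $u>0$, the set $I_u=\{y:\gamma_v(\kappa-y)>u\}$ is an interval, which is
empty if $u\ge v^{-1/2}$. Hence
\[
\big|\E\gamma_v(\kappa-S')-\E\gamma_v(\kappa-m-sg)\big|
\le\int_0^{v^{-1/2}}\big|\P\{S'\in I_u\}-\P\{m+sg\in I_u\}\big|\dd u
\le\frac{2H}{\sqrt v}.
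\]
Since variances add when normal densities are convolved, this reads
\begin{equation}\label{smooth}
\big|\E\gamma_v(\kappa-S')-\gamma_{s^2+v}(\kappa-m)\big|\le\frac{2H}{\sqrt v},
\qquad v>0 .
\end{equation}

\medskip\noindent\emph{Step 3.} (\emph{Conclusion})
On the event $\{a\le B\le b\}$ we have $B\ge1$, and the first formula in
\eqref{gauss} gives
$\sqrt{a/b}\,\gamma_a\le\gamma_B\le\sqrt{b/a}\,\gamma_b$. So on this event, by
Lemma \ref{coin},
\[
\sqrt{a/b}\ \gamma_a(\kappa-S')-a^{-3/2}\ \le\ p_B(\kappa-S')\ \le\
\sqrt{b/a}\ \gamma_b(\kappa-S')+a^{-3/2}.
\]
On its complement, which has probability $\rho$, we use $0\le p_B\le1$ and
$\sqrt{a/b}\,\gamma_a\le a^{-1/2}$. Taking expectations and applying
\eqref{smooth} with $v=a$ and $v=b$, we obtain
\[
\sqrt{\frac ab}\,\gamma_{s^2+a}(\kappa-m)-\frac{2H+a^{-1}+\rho}{\sqrt a}
\ \le\ \P\{S=\kappa\}\ \le\
\sqrt{\frac ba}\,\gamma_{s^2+b}(\kappa-m)+\frac{2H+a^{-1}}{\sqrt a}+\rho .
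\]
As $\sigma^2=s^2+\Theta$, we have
$(1-h)\sigma^2\le s^2+a\le\sigma^2\le s^2+b\le(1+h)\sigma^2$. Bounding the
prefactor and the exponent in \eqref{gauss} separately gives
$\gamma_{s^2+a}(\kappa-m)\ge\Gamma_{-h}(\kappa)$ and
$\gamma_{s^2+b}(\kappa-m)\le\Gamma_h(\kappa)$. The theorem follows. \qed

\section{Proof of Corollary \ref{cor}}

We keep the notation of Section \ref{proof}. If $\Theta<1$, both
$\P\{S=\kappa\}$ and $\Gamma_0(\kappa)$ lie in $[0,1/\Theta]$, so we may assume
$\Theta\ge1$. By \eqref{smooth} with $v=\Theta$, it suffices to show that
$\Delta=|p_B(\kappa-S')-\gamma_\Theta(\kappa-S')|$ has mean at most $8/\Theta$.

Suppose that $B\ge\Theta/2$. The function $e^{-Bt^2/2}-e^{-\Theta t^2/2}$ has
constant sign in $t$, so \eqref{gauss} gives
$|\gamma_B-\gamma_\Theta|\le|\gamma_B(0)-\gamma_\Theta(0)|$. Together with Lemma
\ref{coin}, this yields
\[
\Delta\le B^{-3/2}+\frac{|B-\Theta|}{B\sqrt\Theta+\Theta\sqrt B}
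\le\frac{3+|B-\Theta|}{\Theta^{3/2}} .
\]
When $B<\Theta/2$ we use $\Delta\le1$. Since $\Var(B)\le\Theta$, we have
$\E|B-\Theta|\le\sqrt\Theta$ and, by Chebyshev's inequality,
$\P\{B<\Theta/2\}\le4/\Theta$. Thus $\E\Delta\le(3+1+4)/\Theta$. \qed

\section{Concluding Remark: Random Scenery.}

In the proof of Theorem \ref{main}, independence served only to identify the
conditional law of $S_n-S_n'$ in Step 1. Let now $(X_j)$ be an i.i.d.\ square
integrable scenery, decomposed as in \eqref{dec}. Let $U_1,\dots,U_n$ be almost
surely distinct random sites, independent of all the variables $V_j,\e_j,L_j$,
and put
\[
S_n=\sum_{k=1}^nX_{U_k},\qquad B_n=\sum_{k=1}^n\e_{U_k},\qquad
S_n'=\sum_{k=1}^nV_{U_k}+\frac D2B_n,\qquad \Theta_n=\E B_n .
\]
Given the sites and the pairs $(V_j,\e_j)$, the variable $2(S_n-S_n')/D$ is
again a sum of $B_n$ independent signs. So Theorem \ref{main} holds for these
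sums, with the same proof. For walks that do not revisit a site, this gives the
local limit theorem of \cite[Section 7]{GW} without the preliminary calculations
made there.

\end{document}
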